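\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bpartial}{\bar{\partial}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tp}{^{\intercal}}

\begin{document}

\title[A short proof of the local theory of the FNS with vacuum boundary]
{A short proof of local existence and uniqueness for the vacuum free boundary problem of the full compressible Navier--Stokes equations in 3D}
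\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Yuan on local strong solutions for a viscous, heat-conducting gas in three dimensions whose density and temperature vanish on a free boundary. The nonlinear parts of the stress and of the heat flux are found as a fixed point in a Banach algebra on which integration in time has small norm. One energy estimate and one elliptic estimate suffice, both for a diffusion operator with constant coefficients. The energy class is unchanged, the lifespan is an explicit power of the initial energy, and several hypotheses on the initial profiles are removed. We also make explicit a compatibility condition that the original statement omits, and prove that it is necessary for the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

Consider a viscous, heat-conducting polytropic gas that fills a moving three-dimensional region $\Omega(t)$, with vacuum outside. Its density $\rho$, velocity $u$ and temperature $\theta$ satisfy
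\begin{equation}\label{FNS}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0 &&\text{in }\Omega(t),\\
&\rho(u_t+u\cdot\nabla u)+\nabla p=\dv\bS(\nabla u) &&\text{in }\Omega(t),\\
&c_v\rho(\theta_t+u\cdot\nabla\theta)+p\dv u=\bS(\nabla u):\nabla u+\kappa\Delta\theta &&\text{in }\Omega(t),\\
&\rho>0,\quad\theta>0 &&\text{in }\Omega(t),\\
&\rho=\theta=0,\quad(\bS(\nabla u)-pI)n=0,\quad\mathcal V=u\cdot n &&\text{on }\partial\Omega(t),\\
&(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0) &&\text{in }\Omega:=\Omega(0).
\end{aligned}
\right.
\end{equation}
Here $n$ is the outer unit normal and $\mathcal V$ is the normal speed of the boundary. The pressure and the viscous stress are
\[
p=R\rho\theta,\qquad \bS(M)=\mu(M+M\tp)+\lambda(\tr M)I,
\]
and the constants $\mu$, $2\mu+3\lambda$, $\kappa$, $R$, $c_v$ are positive. Up to an additive constant, the entropy is $S=c_v\log\theta-R\log\rho$. It can therefore be bounded only if the temperature vanishes together with the density.

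Away from vacuum the theory of these equations is classical; see Matsumura and Nishida \cite{MN}, and Solonnikov and Tani \cite{ST} for barotropic flows with a free boundary. On a fixed domain, Cho and Kim \cite{CK} constructed local strong solutions with vacuum. Xin \cite{Xin} showed that, without heat conduction, smooth solutions with compactly supported density blow up. This is one reason to treat the edge of the gas as a free boundary.

For isentropic gases with a physical vacuum boundary, the local theory in three dimensions is due to Coutand and Shkoller \cite{CS} and Jang and Masmoudi \cite{JM} in the inviscid case. The viscous case was studied by Jang \cite{Jang} in spherical symmetry, and by Gui, Wang and Wang \cite{GWW} without symmetry, using twelve conormal derivatives. For recent work with degenerate viscosities see \cite{CZZ,WZZ}.

Heat-conducting flows were treated by Liu \cite{Liu} in spherical symmetry. Liu and Yuan \cite{LY} then proved local existence and uniqueness for \eqref{FNS} without symmetry. Their proof applies $\partial_t^2$, $\bpartial^2\partial_t$, $\bpartial\partial_t$ and $\bpartial^3$ to both Lagrangian equations, where $\bpartial$ is a tangential derivative. It combines the resulting eight energy estimates with ten elliptic estimates, and then runs a Galerkin scheme for equations with variable coefficients. Later Chen, Huang, Wang and Wei \cite{CHWW} gave a local theory in conormal Sobolev spaces. It needs fewer compatibility conditions, but prescribes the decay rate of the density.

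The purpose of this paper is to prove the theorem of \cite{LY} by a much shorter argument. We write the Lagrangian stress and heat flux as linear terms with constant coefficients plus a remainder. The remainder is taken as the unknown and is measured in the norm
\begin{equation}\label{Y}
\|g\|_Y=\|g\|_{L^\infty(0,T;H^2)}+\|g_t\|_{L^4(0,T;H^1)}+\|g_{tt}\|_{L^2(0,T;L^2)}.
\end{equation}
The exponent $4$ is large enough for $Y$ to be an algebra, uniformly in $T\le1$. Because it is finite, integration in time has norm $O(T^{1/4})$ on $Y$. So the deformation gradient is close to the identity \emph{in the algebra}, and all nonlinear terms are bounded at once. No commutators and no tangential energy estimates occur. The linear problem is solved directly for the second time derivative, so its regularity needs no approximation argument.

Several ingredients are borrowed. From \cite{LY} we keep the formulation, the energy, the order of solution (velocity first), and the use of a weak norm for the contraction. Treating the Lagrangian coefficients as a perturbation is classical without vacuum; see Beale \cite{Beale}, and Danchin \cite{Danchin} for Neumann series in an algebra. Recovering space derivatives from time derivatives by elliptic regularity is the usual device with vacuum, as in \cite{CK}. Liu and Yuan observed in \cite{LY2}, for classical solutions, that a maximum principle keeps the temperature positive. We obtain this at the present regularity from a standard barrier; cf.\ \cite[Chapter II]{Lieberman}. What is added here is the iteration on the remainder in the norm \eqref{Y}.

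Section 2 contains the Lagrangian system and the theorem. Elementary inequalities are collected in Section 3, the linear and nonlinear estimates are proved in Section 4, and Section 5 completes the proof.

\section{Results}

\subsection{Lagrangian formulation}

Replacing $(\theta,R,\kappa)$ by $(c_v\theta,R/c_v,\kappa/c_v)$, we assume that $c_v=1$. Let $\eta$ be the flow of $u$, and put $v=u\circ\eta$, $\Theta=\theta\circ\eta$ and $U=(v,\Theta)$. The matrix $Dv=(\partial_jv^i)$ has row index $i$, and $D\Theta$ is a column vector. The divergence of a matrix is taken along its rows, and $|\cdot|$ is the Euclidean norm. Then $\eta=x+\int_0^tv\,dt'$, and we set
\[
\xi=D\eta-I=\int_0^tDv\,dt',\qquad A=(I+\xi)^{-1},\qquad J=\det(I+\xi).
\]
Conservation of mass gives $\rho\circ\eta=\rho_0/J$. Define the fluxes
\begin{equation}\label{fluxes}
\Sigma=\big(J\,\bS(Dv\,A)-R\rho_0\Theta I\big)A\tp,\qquad Q=\kappa JAA\tp D\Theta .
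\end{equation}
By the Piola identity $\dv(JA\tp)=0$, problem \eqref{FNS} becomes
\begin{equation}\label{L}
\left\{
\begin{aligned}
&\rho_0v_t=\dv\Sigma,\qquad \rho_0\Theta_t=\dv Q+\Sigma:Dv &&\text{in }\Omega\times(0,T],\\
&\Theta>0 &&\text{in }\Omega\times(0,T],\\
&\Sigma N=0,\qquad\Theta=0 &&\text{on }\Gamma\times(0,T],\\
&(v,\Theta)=(u_0,\theta_0) &&\text{at }t=0,
\end{aligned}
\right.
\end{equation}
where $N$ is the unit normal to $\Gamma=\partial\Omega$. This is system (2.4) of \cite{LY} in divergence form; the pressure drops out of the boundary condition because $\Theta=0$ there. The remainder mentioned in the introduction is
\begin{equation}\label{N}
\cN(U):=\big(\Sigma-\bS(Dv),\ Q-\kappa D\Theta\big)=B(\xi)DU-\big(R\rho_0\Theta A\tp,\,0\big).
\end{equation}
By \eqref{fluxes}, $B(\xi)$ is a linear map whose coefficients are polynomials without constant term in $J-1$ and the entries of $A-I$.

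\subsection{The reference domain}

As in \cite{LY}, we take $\Omega=\mathbb T^2\times(0,1)$ with $\mathbb T=\mathbb R/\mathbb Z$, so that $N=\pm e_3$. We write $d=x_3(1-x_3)$ and $\bpartial\in\{\partial_1,\partial_2\}$. The inner product of $L^2=L^2(\Omega)$ is $(\cdot,\cdot)$, and $L^pH^k$ stands for $L^p(0,T;H^k(\Omega))$.

\subsection{Main theorem}

We assume that
\begin{equation}\label{rho}
\rho_0>0\ \text{in }\Omega,\qquad \|\rho_0\|_{L^\infty}+\|D\rho_0\|_{L^3}+\|d\,D^2\rho_0\|_{L^2}<\infty .
\end{equation}
In particular $\rho_0\in H^2_{\mathrm{loc}}$ is continuous in $\Omega$. As in \cite{LY}, the physical parameters and the bounds on $\rho_0$ are regarded as fixed. Thus $c$, $C_i$ and the constants in $\lesssim$ depend only on those parameters, on the norms in \eqref{rho}, and on a lower bound for $\int_\Omega\rho_0$.

The energy is
\[
E(U)(t)=\|U(t)\|_{H^3}^2+\|U_t(t)\|_{H^1}^2+\|\rho_0^{1/2}U_{tt}(t)\|_{L^2}^2 .
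\]
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{L} with $J>0$ and $E(U)\in L^\infty(0,T)$. It lies in $C([0,T];C^1(\overline\Omega))$, because it is continuous in $H^1$ and bounded in $H^3$, which embeds compactly in $C^1(\overline\Omega)$.

The initial values $U_k=(u_k,\theta_k)$ of $\partial_t^kU$ are read off from the equations. At $t=0$ we have $A_t=-Du_0$ and $J_t=\dv u_0$. Hence the Leibniz rule gives the following initial values $W_k=(G_k,q_k)$ of $\partial_t^k\cN(U)$:
\begin{equation}\label{Wk}
\begin{aligned}
G_0&=-R\rho_0\theta_0I,\qquad q_0=0,\\
G_1&=\bS(Du_0)\big((\dv u_0)I-(Du_0)\tp\big)-\bS\big((Du_0)^2\big)
+R\rho_0\big(\theta_0(Du_0)\tp-\theta_1I\big),\\
q_1&=\kappa\big((\dv u_0)I-Du_0-(Du_0)\tp\big)D\theta_0 .
\end{aligned}
\end{equation}
Put $\Sigma_k=\bS(Du_k)+G_k$, $Q_k=\kappa D\theta_k+q_k$, and
\[
f_0=\Sigma_0:Du_0,\qquad f_1=\Sigma_1:Du_0+\Sigma_0:Du_1 .
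\]
Then $U_1$ and $U_2$ are defined successively by the distributional identities
\begin{equation}\label{Uk}
\rho_0u_{k+1}=\dv\Sigma_k,\qquad \rho_0\theta_{k+1}=\dv Q_k+f_k\qquad\text{in }\Omega,\quad k=0,1.
\end{equation}
They are the functions called $(u_{0t},\theta_{0t})$ and $(u_{0tt},\theta_{0tt})$ in \cite{LY}. We assume that
\begin{equation}\label{data}
\begin{gathered}
M_0:=1+\|U_0\|_{H^3}^2+\|U_1\|_{H^1}^2+\|\rho_0^{1/2}U_2\|_{L^2}^2<\infty,\\
\theta_0>0\ \text{in }\Omega,\qquad\theta_0,\theta_1\in H^1_0 .
\end{gathered}
\end{equation}
The data are compatible with the stress-free condition if $\Sigma_0N=\Sigma_1N=0$ on $\Gamma$. Since $\Sigma_k$ and $\dv\Sigma_k$ lie in $L^2$, these traces are defined by Green's formula, and the condition reads
\begin{equation}\label{comp}
(\rho_0u_{k+1},\phi)+(\Sigma_k,D\phi)=0\qquad\text{for all }\phi\in H^1(\Omega;\mathbb R^3),\quad k=0,1.
\end{equation}

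\begin{Thm}\label{main}
Assume \eqref{rho} and \eqref{data}.
\begin{enumerate}
\item[(a)] If \eqref{comp} holds, then \eqref{L} has a unique strong solution on $[0,T]$, where $T=cM_0^{-16}$ with $c>0$, and
\begin{equation}\label{bound}
\sup_{t\in[0,T]}E(U)(t)\lesssim M_0^2 .
\end{equation}
\item[(b)] If \eqref{comp} fails, then \eqref{L} has no strong solution on any time interval.
\end{enumerate}
\end{Thm}

\begin{Rem}
Part (a) has the conclusion of \cite[Theorem 2.1]{LY}, and \eqref{rho}, \eqref{data} are among the hypotheses of that theorem. We do not need its assumptions on the decay rate of $\rho_0$, on $\|\bpartial\rho_0\|_{H^1}$ and $\|d\,\bpartial D^2\rho_0\|_{L^2}$, or on the sign of the normal derivative of $\theta_0$.

The compatibility conditions displayed in \cite[(2.12)]{LY} contain the case $k=0$ of \eqref{comp}, but not the case $k=1$. By (b), Theorem \ref{main} covers all the data of that theorem for which its conclusion can hold. The next example shows that the case $k=1$ does not follow from the displayed hypotheses, so it must be read into the original statement.
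\end{Rem}

\begin{Rem}
Take smooth data that depend only on $s=x_3$, are symmetric under reflection in the plane $s=\frac12$, and have $\rho_0,\theta_0>0$ in $\Omega$. Near $s=0$ let
\[
\rho_0=\theta_0=s,\qquad u_0=s^4e_1+\frac{Rs^3}{3(2\mu+\lambda)}\,e_3 .
\]
There $\Sigma_0e_3=4\mu s^3e_1$, $u_1=12\mu se_1$ and $\theta_1=16\mu s^5$. Moreover $\Sigma_1e_3=12\mu^2e_1+O(s^4)$, $Q_1=O(s^2)$ and $f_1=O(s^2)$, and all three are polynomials in $s$. So $U_2$ is smooth, and every displayed hypothesis of \cite[Theorem 2.1]{LY} holds, while $\Sigma_1N\ne0$.
\end{Rem}

\begin{Rem}
The solution has $|D\eta-I|\le\frac12$, so $\eta(\cdot,t)$ is a $C^1$ diffeomorphism onto its image. If $\rho_0=0$ on $\Gamma$, then $(\rho_0/J,v,\Theta)\circ\eta^{-1}$ solves \eqref{FNS}. By \eqref{bound} and interpolation, $\|D\Theta(t)-D\theta_0\|_{L^\infty}\to0$ as $t\to0$. If $\theta_0/d$ has a positive lower bound, as in \cite{LY}, it follows that $\Theta/\theta_0\to1$ uniformly. An initially bounded entropy then stays bounded for a short time.
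\end{Rem}

\section{Preliminaries}

From now on $0<T\le1$, and no constant depends on $T$. We use the embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$, and Agmon's inequality $\|g\|_{L^\infty}^2\lesssim\|g\|_{H^1}\|g\|_{H^2}$. To treat velocity and temperature together, let $(V,\cL)$ be either of the pairs
\[
V=H^1(\Omega;\mathbb R^3),\quad\cL Dw=\bS(Dw),\qquad\text{or}\qquad V=H^1_0(\Omega),\quad\cL Dw=\kappa Dw .
\]

\subsection{Korn's inequality and inequalities involving the density}

\begin{Lem}\label{korn}
For $w\in V$,
\[
\|Dw\|_{L^2}^2\lesssim(\cL Dw,Dw),\qquad \|w\|_{L^2}\lesssim\|Dw\|_{L^2}+\|\rho_0^{1/2}w\|_{L^2}.
\]
\end{Lem}

\begin{proof}
The first inequality needs proof only for $\cL=\bS$. For every matrix $M$,
\begin{equation}\label{pos}
\bS(M):M\ge\tfrac14\min\{2\mu,2\mu+3\lambda\}\,|M+M\tp|^2 .
\end{equation}
Korn's inequality on the unit cube \cite{Ciarlet} gives a constant skew matrix $Z$ with $\|Dw-Z\|_{L^2}\lesssim\|Dw+(Dw)\tp\|_{L^2}$. By periodicity the first two columns of $Dw$ have mean zero. A skew matrix is determined by these two columns, so $|Z|\lesssim\|Dw-Z\|_{L^2}$. This proves the first inequality.

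The mean $\bar w$ of $w$ satisfies
$|\bar w|\,\|\rho_0^{1/2}\|_{L^2}\le\|\rho_0^{1/2}w\|_{L^2}+\|\rho_0\|_{L^\infty}^{1/2}\|w-\bar w\|_{L^2}$.
The second inequality now follows from Poincar\'e's inequality.
\end{proof}

\begin{Lem}\label{mult}
We have $\|\rho_0g\|_{H^1}\lesssim\|g\|_{H^1}$ for $g\in H^1$, and
\[
\|\rho_0g\|_{H^2}\lesssim\|g\|_{H^2}^{1/2}\|g\|_{H^3}^{1/2}\qquad\text{for }g\in H^3\cap H^1_0 .
\]
\end{Lem}

\begin{proof}
The first bound follows from $\|gD\rho_0\|_{L^2}\le\|D\rho_0\|_{L^3}\|g\|_{L^6}$. If $g\in H^3\cap H_0^1$, then $|g|\le2d\,\|Dg\|_{L^\infty}$. Hence
\[
\|D^2(\rho_0g)\|_{L^2}\lesssim\|dD^2\rho_0\|_{L^2}\|Dg\|_{L^\infty}+\|D\rho_0\|_{L^3}\|Dg\|_{L^6}+\|\rho_0\|_{L^\infty}\|D^2g\|_{L^2},
\]
and we apply Agmon's inequality to $Dg$.
\end{proof}

\subsection{A Banach algebra}

Let $Y$ be the Banach space with norm \eqref{Y}. Let $X$ be the space with norm
\[
\|w\|_X=\|w\|_{L^\infty H^3}+\|w_t\|_{L^4H^2}+\|w_t\|_{L^\infty H^1}+[w_{tt}],
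\]
where
\[
[w]=\|\rho_0^{1/2}w\|_{L^\infty L^2}+\|w\|_{L^2H^1}.
\]
The same symbols are used for vectors and matrices. Clearly $\|Dw\|_Y\lesssim\|w\|_X$.

We have $Y\subset H^2(0,T;L^2)\subset C^1([0,T];L^2)$, so $g(0)$ and $g_t(0)$ are defined for $g\in Y$. Since multiplication $L^2\times L^2\to L^1$ is continuous, the Leibniz rule in $t$ holds for products of elements of $Y$. For the first derivative it holds at every time, including $t=0$.

\begin{Lem}\label{alg}
Let $g,h\in Y$, and let $\Theta\in X$ vanish on $\Gamma$. Then
\begin{align}
\|gh\|_Y&\lesssim\|g\|_Y\|h\|_Y,\label{a1}\\
\Big\|\int_0^tg\,dt'\Big\|_Y&\le2T^{1/4}\|g\|_Y,\label{a2}\\
\|\rho_0\Theta\|_Y&\lesssim\|\Theta(0)\|_{H^3}+T^{1/4}\|\Theta\|_X.\label{a3}
\end{align}
\end{Lem}

\begin{proof}
Multiplication by an $H^2$ function is bounded on $H^2$, $H^1$ and $L^2$. This controls every term in $gh$, $(gh)_t$ and $(gh)_{tt}$ except $2g_th_t$. For that term, $\|g_th_t\|_{L^2L^2}\le\|g_t\|_{L^4L^4}\|h_t\|_{L^4L^4}$. This proves \eqref{a1}.

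By H\"older's inequality in time, the left side of \eqref{a2} is at most
\[
T\|g\|_{L^\infty H^2}+T^{1/4}\|g\|_{L^\infty H^1}+T^{1/4}\|g_t\|_{L^4L^2}.
\]

Finally, $\Theta(t)-\Theta(0)$ is bounded by $T^{3/4}\|\Theta\|_X$ in $H^2$ and by $2\|\Theta\|_X$ in $H^3$. So Lemma \ref{mult} gives
\[
\|\rho_0\Theta\|_{L^\infty H^2}\lesssim\|\Theta(0)\|_{H^3}+T^{3/8}\|\Theta\|_X,\qquad
\|\rho_0\Theta_t\|_{L^4H^1}\lesssim T^{1/4}\|\Theta_t\|_{L^\infty H^1}.
\]
Together with $\|\rho_0\Theta_{tt}\|_{L^2L^2}\lesssim T^{1/2}[\Theta_{tt}]$, this proves \eqref{a3}.
\end{proof}

\section{A priori estimates}

The only linear problem we need is $\rho_0w_t=\dv(\cL Dw+g)+f$, in the weak form
\begin{equation}\label{lin}
\frac{d}{dt}(\rho_0w,\phi)+(\cL Dw+g,D\phi)=(f,\phi)\qquad\text{for all }\phi\in V,
\end{equation}
with $w(t)\in V$. For the velocity this includes the boundary condition $(\bS(Dw)+g)N=0$.

\begin{Prop}\label{linear}
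Let $g,f\in Y$, $w_0,w_1\in V$ and $\rho_0^{1/2}w_2\in L^2$. Suppose that
\begin{equation}\label{lincomp}
(\rho_0w_{k+1},\phi)+(\cL Dw_k+\partial_t^kg(0),D\phi)=(\partial_t^kf(0),\phi)
\end{equation}
for all $\phi\in V$ and $k=0,1$. Then \eqref{lin} has a unique solution $w\in X\cap H^2(0,T;V)$ with $w(0)=w_0$. It satisfies $w_t(0)=w_1$, $\rho_0^{1/2}w_{tt}\in C([0,T];L^2)$, and
\begin{equation}\label{linest}
\|w\|_X\lesssim\|w_0\|_{H^1}+\|w_1\|_{H^1}+\|\rho_0^{1/2}w_2\|_{L^2}+\|g\|_Y+\|f\|_Y .
\end{equation}
\end{Prop}

We prove this in Sections 4.1 and 4.2, and estimate $\cN$ in Section 4.3.

\subsection{Energy estimate}

We use the theorem of J.-L.~Lions on weak solutions of parabolic equations \cite[Chapter XVIII, \S3]{DL}. Let $V\subset\cH$ be separable Hilbert spaces with continuous and dense inclusion. Let $\mathfrak a$ be a bounded bilinear form on $V$ such that $\mathfrak a(w,w)+\|w\|_\cH^2$ dominates a positive multiple of $\|w\|_V^2$. Then for $w_0\in\cH$ and $\ell\in L^2(0,T;V^*)$ there is exactly one $w\in L^2(0,T;V)\cap C([0,T];\cH)$ with
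\[
w(0)=w_0,\qquad \frac d{dt}(w,\phi)_\cH+\mathfrak a(w,\phi)=\langle\ell,\phi\rangle\quad\text{for all }\phi\in V.
\]
It satisfies $\frac12\frac d{dt}\|w\|_\cH^2+\mathfrak a(w,w)=\langle\ell,w\rangle$.

Take $\cH=L^2(\rho_0\,dx)$ and $\mathfrak a(w,\phi)=(\cL Dw,D\phi)$. The inclusion is dense because $V$ contains $C_c^\infty(\Omega)$, and Lemma \ref{korn} gives the coercivity. So \eqref{lin} has a unique solution in this class for any $g,f\in L^2L^2$ and any initial value in $\cH$. The energy identity and Gr\"onwall's inequality give
\begin{equation}\label{energy}
[w]\lesssim\|\rho_0^{1/2}w(0)\|_{L^2}+\|g\|_{L^2L^2}+\|f\|_{L^2L^2}.
\end{equation}

\subsection{Elliptic estimate}

The next lemma is standard. We include its proof by difference quotients.

\begin{Lem}\label{ell}
Let $k\in\{1,2\}$, $g\in H^k$ and $f\in H^{k-1}$. If $w\in V$ satisfies $(\cL Dw+g,D\phi)=(f,\phi)$ for all $\phi\in V$, then $w\in H^{k+1}$ and
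\[
\|w\|_{H^{k+1}}\lesssim\|w\|_{H^1}+\|g\|_{H^k}+\|f\|_{H^{k-1}}.
\]
\end{Lem}

\begin{proof}
Let $\bpartial^h$ be a tangential difference quotient, and take $\phi=-\bpartial^{-h}\bpartial^hw$. Lemma \ref{korn} gives $\|D\bpartial^hw\|_{L^2}\lesssim\|g\|_{H^1}+\|f\|_{L^2}$, so $D\bpartial w$ obeys the same bound. In the equation $-\dv(\cL Dw)=\dv g+f$, the coefficient of $\partial_3^2w$ is $-\operatorname{diag}(\mu,\mu,2\mu+\lambda)$ or $-\kappa$, which is invertible. Hence $\partial_3^2w$ is a linear combination, with constant coefficients, of the components of $D\bpartial w$, $Dg$ and $f$. This proves the case $k=1$.

For $k=2$, apply that case to $\bpartial w\in V$, with data $\bpartial g$ and $\bpartial f$. This bounds $D\bpartial w$ in $H^1$, and the same linear combination then bounds $\partial_3^2w$ in $H^1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{linear}}]
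Uniqueness was noted in Section 4.1. Let $z$ be the solution of \eqref{lin} with data $g_{tt},f_{tt}$ and initial value $w_2$, and put
\[
w(t)=w_0+tw_1+\int_0^t(t-t')z(t')\,dt' .
\]
For $\phi\in V$ let $e(t)=(\rho_0w_t,\phi)+(\cL Dw+g,D\phi)-(f,\phi)$. This is a $C^1$ function. The equation for $z$ says that $e''=0$, and \eqref{lincomp} says that $e(0)=e'(0)=0$. Hence $e=0$, and $w$ solves \eqref{lin}.

Let $m$ be the right side of \eqref{linest}. By \eqref{energy} we have $[w_{tt}]\lesssim m$, and therefore $\|w\|_{L^\infty H^1}+\|w_t\|_{L^\infty H^1}\lesssim m$. Apply Lemma \ref{ell} to the identities $e'(t)=0$ and $e(t)=0$. For almost every $t$,
\begin{align*}
\|w_t\|_{H^2}&\lesssim m+\|g_t\|_{H^1}+\|f_t\|_{L^2}+\|\rho_0w_{tt}\|_{L^2},\\
\|w\|_{H^3}&\lesssim m+\|g\|_{H^2}+\|f\|_{H^1}+\|\rho_0w_t\|_{H^1}.
\end{align*}
The last term in each line is $\lesssim m$, by the boundedness of $\rho_0$ and by Lemma \ref{mult}. Taking the $L^4$ norm in time of the first line and the $L^\infty$ norm of the second gives \eqref{linest}.
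\end{proof}

\subsection{Estimate of the nonlinear terms}

\begin{Lem}\label{nonlin}
There are constants $\varepsilon_0\in(0,\frac12]$ and $C_1$ with the following property. Let $U=(v,\Theta)\in X$ satisfy $\Theta|_\Gamma=0$, $U(0)=U_0$ and $U_t(0)=U_1$. Suppose that $\|U\|_X\le K$, where $K\ge1$ and $T^{1/4}K^2\le\varepsilon_0$. Then $|\xi|\le\frac12$ and
\[
\|\cN(U)\|_Y\le C_1M_0^{1/2},\qquad \partial_t^k\cN(U)|_{t=0}=W_k\quad(k=0,1).
\]
\end{Lem}

\begin{proof}
By \eqref{a2}, $\|\xi\|_Y\lesssim T^{1/4}K\le\varepsilon_0$. For small $\varepsilon_0$ we therefore have $|\xi|\le\frac12$, and by \eqref{a1} the series $A=\sum_{n\ge0}(-\xi)^n$ converges in $Y$. Also by \eqref{a1}, the $Y$ norms of $A-I$, of $J-1$, and hence of $B(\xi)$, are $\lesssim\|\xi\|_Y$. Now \eqref{N}, \eqref{a1} and \eqref{a3} give
\[
\|\cN(U)\|_Y\lesssim\|\xi\|_Y\|DU\|_Y+\|\rho_0\Theta\|_Y\lesssim T^{1/4}K^2+\|\theta_0\|_{H^3}\lesssim M_0^{1/2}.
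\]
The initial values are given by the Leibniz rule, as in \eqref{Wk}.
\end{proof}

\section{Existence and uniqueness proofs}

Except in the proof of part (b), we assume \eqref{rho}, \eqref{data} and \eqref{comp}. For a given $W=(G,q)$ consider the system
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\rho_0v_t=\dv\big(\bS(Dv)+G\big) &&\text{in }\Omega\times(0,T],\\
&\rho_0\Theta_t=\dv(\kappa D\Theta+q)+f,\quad f:=\big(\bS(Dv)+G\big):Dv &&\text{in }\Omega\times(0,T],\\
&\big(\bS(Dv)+G\big)N=0,\qquad\Theta=0 &&\text{on }\Gamma\times(0,T],\\
&(v,\Theta)=(u_0,\theta_0) &&\text{at }t=0,
\end{aligned}
\right.
\end{equation}
with both equations understood as in \eqref{lin}. If $W=\cN(U)$, this is \eqref{L} without the sign condition on $\Theta$. We look for such a $W$ in
\[
\cB=\big\{W\in Y:\ W(0)=W_0,\ W_t(0)=W_1,\ \|W\|_Y\le C_2M_0\big\}.
\]

\begin{Lem}\label{ball}
For a sufficiently large constant $C_2\ge C_1$, the set $\cB$ is nonempty and complete in the metric of $L^2L^2$.
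\end{Lem}

\begin{proof}
By \eqref{Wk} and Lemma \ref{mult}, $\|W_0\|_{H^2}+\|W_1\|_{H^1}\lesssim M_0$. Extend $W_1$ boundedly to $H^1(\mathbb T^2\times\mathbb R)$, and let $\Lambda=(1-\Delta)^{1/2}$ there. By Plancherel's theorem,
\[
W(t)=W_0+\big(\Lambda^{-1}\sin(t\Lambda)W_1\big)\big|_\Omega
\]
satisfies $\|\partial_t^kW\|_{L^\infty H^{2-k}}\lesssim M_0$ for $k=0,1,2$. It has the required initial values, so it lies in $\cB$ if $C_2$ is large.

If a sequence in $\cB$ converges in $L^2L^2$, the limit keeps the bound in $Y$ by weak lower semicontinuity. The sequence also converges weakly in $H^2(0,T;L^2)$, which preserves the two initial values.
\end{proof}

\subsection{Solutions to the parabolic equations (\ref{P})}

Let $W=(G,q)\in\cB$. We apply Proposition \ref{linear} twice.

First take the data $(G,0)$ and $w_k=u_k$. Then \eqref{lincomp} is \eqref{comp}. We obtain $v$ with $v_t(0)=u_1$ and $\|v\|_X\lesssim M_0^{1/2}+\|W\|_Y$. By \eqref{a1}, the source $f$ in \eqref{P} satisfies $\|f\|_Y\lesssim M_0+\|W\|_Y^2$. By the Leibniz rule, $f(0)=f_0$ and $f_t(0)=f_1$.

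Next take the data $(q,f)$ and $w_k=\theta_k$. Now $V=H^1_0$, so \eqref{lincomp} follows from \eqref{Uk}. This gives $\Theta$. Thus \eqref{P} has a solution $U=U[W]\in X$ with $U_t(0)=U_1$ and
\begin{equation}\label{UX}
\|U\|_X\lesssim M_0+\|W\|_Y^2 .
\end{equation}
By Sobolev embedding there is a number $K=C_3M_0^2\ge1$, independent of $T$ and of $W\in\cB$, such that
\begin{equation}\label{K}
\|U\|_X\le K,\qquad |U|+|DU|+|W|\le K/2\quad\text{on }\overline\Omega\times[0,T].
\end{equation}
We define $T$ by
\begin{equation}\label{T}
T^{1/4}K^2=\varepsilon,
\end{equation}
where the constant $\varepsilon\in(0,\varepsilon_0]$ is fixed in the next lemma. Then $T=cM_0^{-16}\le1$. By Lemma \ref{nonlin}, $\Xi(W):=\cN(U[W])$ maps $\cB$ into itself.

\subsection{Contraction mapping}

The following lemma gives both the contraction and uniqueness. In it all norms are taken over $(0,\tau)$.

\begin{Lem}\label{diff}
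If $\varepsilon$ is small enough, the following holds for $0<\tau\le T$. Let $U,U'\in H^1(0,\tau;H^1)$ solve \eqref{P} on $(0,\tau)$ with data $W,W'\in L^2L^2$. Suppose that $|U|+|DU|$, $|U'|+|DU'|$ and $|W|$ are at most $K$. Then
\[
[U-U']\lesssim K\|W-W'\|_{L^2L^2},\qquad
\|\cN(U)-\cN(U')\|_{L^2L^2}\le\tfrac12\|W-W'\|_{L^2L^2}.
\]
\end{Lem}

\begin{proof}
Write $\delta U=U-U'$, and likewise for the other quantities. By \eqref{energy}, $[\delta v]\lesssim\|\delta G\|_{L^2L^2}$. Since
\[
\delta f=\big(\bS(Dv)+G\big):D\delta v+\big(\bS(D\delta v)+\delta G\big):Dv',
\]
we get $\|\delta f\|_{L^2L^2}\lesssim K\|\delta G\|_{L^2L^2}$. Applying \eqref{energy} to $\delta\Theta$ proves the first inequality.

We have $|\xi|,|\xi'|\le K\tau\le\frac12$. On this ball $A$ and $B$ are smooth functions of $\xi$, and $B(0)=0$. So \eqref{N} gives the pointwise bound
\[
|\delta\cN|\lesssim K\tau|D\delta U|+K|\delta\xi|+\rho_0|\delta\Theta| .
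\]
Moreover $\|\delta\xi\|_{L^2L^2}\le\tau\|D\delta v\|_{L^2L^2}$ and $\|\rho_0\delta\Theta\|_{L^2L^2}\lesssim\tau^{1/2}[\delta\Theta]$. Therefore
\[
\|\delta\cN\|_{L^2L^2}\lesssim K\tau^{1/2}[\delta U]\lesssim K^2T^{1/2}\|\delta W\|_{L^2L^2}\le\varepsilon\|\delta W\|_{L^2L^2}
\]
by \eqref{T}. The implied constants do not depend on $\varepsilon$, so a small $\varepsilon$ gives the second inequality.
\end{proof}

\subsection{Positivity of the temperature}

No further restriction on $T$ is needed for the sign condition.

\begin{Lem}\label{positive}
If $U\in X$ solves \eqref{P} with $W=\cN(U)$ and $|\xi|\le\frac12$, then $\Theta>0$ in $\Omega\times[0,T]$.
\end{Lem}

\begin{proof}
Let $b=R\tr(Dv\,A)$, which is bounded, and set
\[
\cP\psi=\rho_0(\psi_t+b\psi)-\kappa\dv(JAA\tp D\psi).
\]
The temperature equation and \eqref{pos} give $\cP\Theta=J\,\bS(Dv\,A):(Dv\,A)\ge0$.

Fix $x_0\in\Omega$ and $r>0$ with $3r<\operatorname{dist}(x_0,\Gamma)$. On the ball $|x-x_0|\le3r$ define
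\[
z=\eta(x,t)-\eta(x_0,t),\qquad h=(r^2-|z|^2)_+,\qquad\psi=e^{-\beta t}h^2 .
\]
Since $|z|\ge\frac12|x-x_0|$, the Lipschitz function $h$ vanishes for $|x-x_0|\ge2r$. We extend $h$ and $\psi$ by zero. From $Dz=A^{-1}$ we get $JAA\tp D(h^2)=-4hJAz\in H^1$, and the Piola identity gives $\dv(JAz)=3J$. Hence $\cP\psi=0$ almost everywhere on $\{h=0\}$. On $\{h>0\}$ we have $Dh\cdot Az=-2|z|^2=2h-2r^2$, and so
\[
e^{\beta t}\cP\psi=-\rho_0(\beta-b)h^2+(2\rho_0h_t+20\kappa J)h-8\kappa Jr^2 .
\]
On the ball, $\rho_0$ and $J$ have positive lower bounds and the coefficient of $h$ is bounded. Thus $\cP\psi\le0$ if $\beta$ is large.

Choose $\sigma>0$ with $\sigma\psi(\cdot,0)\le\theta_0$, and let $y=(\sigma\psi-\Theta)_+$. This function lies in $H^1(\Omega\times(0,T))$ and vanishes on $\Gamma$ and at $t=0$. Testing $\cP(\sigma\psi-\Theta)\le0$ with $y$ gives
\[
\frac d{dt}\int_\Omega\rho_0y^2\le2\|b\|_{L^\infty}\int_\Omega\rho_0y^2 .
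\]
Hence $y=0$, and by continuity $\Theta(x_0,t)\ge\sigma e^{-\beta t}r^4>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\emph{Existence.} By Lemma \ref{ball}, \eqref{K} and Lemma \ref{diff}, $\Xi$ is a contraction of the nonempty complete metric space $\cB$. Let $W$ be its fixed point and $U=U[W]$, so that $W=\cN(U)$. Then $\Sigma$ and $Q$ lie in $L^\infty H^2$, and integration by parts in \eqref{lin} gives the equations and boundary conditions of \eqref{L}. Lemma \ref{positive} gives $\Theta>0$.

By Lemma \ref{nonlin}, $\|W\|_Y\lesssim M_0^{1/2}$, so $\|U\|_X\lesssim M_0$ by \eqref{UX}. This bounds $E(U)(t)$ for almost every $t$. Since $U$ and $U_t$ are continuous in $H^1$ and $\rho_0^{1/2}U_{tt}$ is continuous in $L^2$, the energy is lower semicontinuous in $t$. This proves \eqref{bound}.

\emph{Uniqueness.} Let $U'$ be any strong solution on $[0,T]$. Let $\tau\le T$ be the largest time such that $|U'|+|DU'|\le K$ on $\overline\Omega\times[0,\tau]$. By continuity and \eqref{K} at $t=0$, we have $\tau>0$. Now $U'$ solves \eqref{P} with $W'=\cN(U')$, so Lemma \ref{diff} gives $W'=W$ and then $U'=U$ on $[0,\tau]$. In particular $|U'|+|DU'|\le K/2$ at time $\tau$, which forces $\tau=T$. This proves (a).

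\emph{Necessity of \eqref{comp}.} Assume only \eqref{rho} and \eqref{data}, and let $U$ be a strong solution on some interval. As functions of $t$ with values in $L^2$, $\rho_0^{1/2}U_t$ is Lipschitz, and $\Sigma$, $Q$ and $\Sigma:Dv$ are continuous. So the weak forms of both equations hold at every time. In particular,
\begin{equation}\label{every}
(\rho_0v_t(t),\phi)+(\Sigma(t),D\phi)=0\qquad\text{for all }\phi\in H^1(\Omega;\mathbb R^3).
\end{equation}
At $t=0$, comparison with \eqref{Uk} gives $\rho_0U_t(0)=\rho_0U_1$, and \eqref{every} becomes \eqref{comp} for $k=0$.

The quotients $(U(t)-U_0)/t$ are bounded in $H^1$ and tend to $U_1$ in $L^2(\rho_0\,dx)$ as $t\to0$. Hence they tend to $U_1$ weakly in $H^1$. Also $\xi(t)/t\to Du_0$ uniformly. As $\Sigma$ is linear in $(Dv,\rho_0\Theta)$ with coefficients smooth in $\xi$, it follows that $(\Sigma(t)-\Sigma_0)/t\rightharpoonup\Sigma_1$ in $L^2$. Taking difference quotients in \eqref{every}, we find
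\[
|(\Sigma_1,D\phi)|\le\|\rho_0v_{tt}\|_{L^\infty L^2}\|\phi\|_{L^2}.
\]
So the functional $\phi\mapsto(\rho_0u_2,\phi)+(\Sigma_1,D\phi)$ on $H^1$ is continuous in the $L^2$ norm. It vanishes on $C_c^\infty(\Omega)$ by \eqref{Uk}, and hence identically. This is \eqref{comp} for $k=1$, and (b) is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beale}
J.~T. Beale, \emph{The initial value problem for the Navier--Stokes equations with a free surface}, Comm. Pure Appl. Math. \textbf{34} (1981), 359--392.

\bibitem{CZZ}
G.-Q.~G. Chen, J.~Zhang and S.~Zhu, \emph{Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier--Stokes equations with large data of spherical symmetry}, arXiv:2601.06620.

\bibitem{CHWW}
Y.~Chen, J.~Huang, C.~Wang and Z.~Wei, \emph{Local well-posedness to the vacuum free boundary problem of full compressible Navier--Stokes equations in $\mathbb R^3$}, J. Differential Equations \textbf{300} (2021).

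\bibitem{CK}
Y.~Cho and H.~Kim, \emph{Existence results for viscous polytropic fluids with vacuum}, J. Differential Equations \textbf{228} (2006), 377--411.

\bibitem{Ciarlet}
P.~G. Ciarlet, \emph{On Korn's inequality}, Chin. Ann. Math. Ser. B \textbf{31} (2010), 607--618.

\bibitem{CS}
D.~Coutand and S.~Shkoller, \emph{Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 515--616.

\bibitem{Danchin}
R.~Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier \textbf{64} (2014), 753--791.

\bibitem{DL}
R.~Dautray and J.-L. Lions, \emph{Mathematical analysis and numerical methods for science and technology, Vol.~5: Evolution problems I}, Springer, 1992.

\bibitem{GWW}
G.~Gui, C.~Wang and Y.~Wang, \emph{Local well-posedness of the vacuum free boundary of 3-D compressible Navier--Stokes equations}, Calc. Var. Partial Differential Equations \textbf{58} (2019); arXiv:1905.09456.

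\bibitem{Jang}
J.~Jang, \emph{Local well-posedness of dynamics of viscous gaseous stars}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 797--863.

\bibitem{JM}
J.~Jang and N.~Masmoudi, \emph{Well-posedness of compressible Euler equations in a physical vacuum}, Comm. Pure Appl. Math. \textbf{68} (2015), 61--111.

\bibitem{Lieberman}
G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Liu}
X.~Liu, \emph{A model of radiational gaseous stars}, SIAM J. Math. Anal. \textbf{50} (2018); arXiv:1612.07936.

\bibitem{LY}
X.~Liu and Y.~Yuan, \emph{Local existence and uniqueness of strong solutions to the free boundary problem of the full compressible Navier--Stokes equations in 3D}, arXiv:1802.00127; published in SIAM J. Math. Anal. \textbf{51} (2019), no.~2. All numbering and comments in the present paper refer to the arXiv version.

\bibitem{LY2}
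X.~Liu and Y.~Yuan, \emph{Immediate blowup of entropy-bounded classical solutions to the vacuum free boundary problem of non-isentropic compressible Navier--Stokes equations}, arXiv:2204.08630.

\bibitem{MN}
A.~Matsumura and T.~Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. \textbf{20} (1980), 67--104.

\bibitem{ST}
V.~A. Solonnikov and A.~Tani, \emph{Evolution free boundary problem for equations of motion of viscous compressible barotropic liquid}, Lecture Notes in Math., vol. 1530, Springer, 1992, pp.~30--55.

\bibitem{WZZ}
D.~Wang, J.~Zhang and S.~Zhu, \emph{On a local existence theorem for the evolution equation of viscous gaseous stars in a physical vacuum}, arXiv:2606.22822.

\bibitem{Xin}
Z.~Xin, \emph{Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density}, Comm. Pure Appl. Math. \textbf{51} (1998), 229--240.

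\end{thebibliography}

\end{document}
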